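# Bounding the WZ′ Enhancement: Limits on the Isospin-Violating Couplings of a Leptophobic Z′

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far the couplings of a leptophobic $Z'$ to left-handed up and down quarks can differ in a renormalizable theory. This difference controls the large enhancement of $W+Z'$ production found by Hewett and Rizzo, who treated it as a free parameter. We prove a tree-level bound on it that holds for any gauge group and matter content. In the absence of a $W'$, the bound falls as $m^{-2}$, where $m$ is the mass of the lightest new quark, and its coefficient is optimal. For perturbative Yukawa couplings and a generation-independent $Z'$, it is about 36 times stronger than the published unitarity limit. If the Higgs doublets are neutral under the $Z'$, we prove a bound falling as $m^{-3}$, whose coefficient at large $m$ is within 2.1% of the best possible. CKM unitarity gives a third bound for singlet and doublet quarks, which we show cannot be extended to triplets. For $M_{Z'}=150$ GeV and $m\geq1$ TeV, the previously allowed couplings reduce to the strip $|u_L-d_L|\leq0.21$.

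## 1 Introduction and Background

In 2011 the CDF Collaboration saw an excess of $Wjj$ events near $m_{jj}=150$ GeV [1]. D0 did not confirm it [2], and it was absent from the final CDF analysis [3]. The search for a light leptophobic $Z'$ has continued, and CMS now limits a universal quark coupling to 0.03–0.13 for masses of 50–300 GeV [4]. If such a particle is found, its production together with a $W$, $Z$ or photon will be a natural way to separate its couplings.

Hewett and Rizzo [5] carried out this analysis for four generation-independent couplings $u_{L,R},d_{L,R}$. Much of their allowed region relies on a term in the $W+Z'$ cross section that is proportional to $(u_L-d_L)^2$ and grows with energy. They noted that $u_L\neq d_L$ requires a $Z'$ charge that does not commute with weak isospin, but placed no theoretical limit on the difference.

Several authors have argued that the difference should be small. Fox, Liu, Tucker-Smith and Weiner [6] generated it from dimension-eight operators by mixing with singlet quarks. They expected the accompanying violation of custodial symmetry to conflict with precision data. Bell and collaborators [7] traced the growth to longitudinal $W$ emission and found small effects in particular gauge-invariant models. The closest general result we know is that of Haisch, Kahlhoefer and Tait [8]. They showed that the $J=1$ amplitude for $u\bar d\to W_LZ'_L$, computed with light-quark exchange, exceeds $1/2$ once

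$$\hat s>\frac{24\pi\,vM_{Z'}}{|V_{ud}|\,|\Delta|}.\tag{1}$$

Here $\Delta$ is the difference of the left-handed couplings and $v=246$ GeV. Equation (1) locates the energy at which an incomplete amplitude fails. It does not say how large $\Delta$ can be in a complete theory.

In what follows we answer this question at tree level. We start from the known sum rule for fermion couplings in a spontaneously broken gauge theory [9,10], which has been applied to $W'$ models in Ref. [11]. From it and from the structure of the quark mass matrix we derive three inequalities, Eqs. (9), (10) and (18). None depends on the number of new quarks or on their $Z'$ charges. We then test the inequalities against explicit anomaly-free models and apply them to the allowed region of Ref. [5].

## 2 Analysis

We write the left-handed couplings of the $Z'$ as

$$\mathcal L=\left(g_u\,\bar u_L\gamma^\mu u_L+g_d\,\bar d_L\gamma^\mu d_L\right)Z'_\mu,\qquad \Delta\equiv g_u-g_d-g_{WWZ'}.\tag{2}$$

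The combination $\Delta$ multiplies the growing term in the $W+Z'$ amplitude [8]. Ref. [5] has no $Z$–$Z'$ mixing and no $WWZ'$ vertex. In its normalization, $\Delta=(g/2c_W)(u_L-d_L)\simeq0.370\,(u_L-d_L)$.

We work at tree level and treat the five lighter quarks as massless. We assume that $d,s,b$ share the coupling $g_d$ and that the first $n$ up-type quarks share $g_u$, with $n=1$ or 2. We also assume that the $Z'$ has no left-handed flavor-changing couplings among the Standard Model (SM) quarks. Generation independence gives $n=2$.

We use the matrix norms $\|A\|=(\mathrm{Tr}\,A^\dagger A)^{1/2}$ and $\|A\|_1=\mathrm{Tr}\,(A^\dagger A)^{1/2}$, with no sum over color. They satisfy $\|A\|\leq\|A\|_1$ and $\|AB\|_1\leq\|A\|\,\|B\|$.

Consider any renormalizable, spontaneously broken gauge theory containing the SM and the $Z'$. Collect all color-triplet fermions in the mass term $-\bar\psi_RM\psi_L+\text{h.c.}$ Here $M=M_b+\sum_sY_s\phi_s$, where $M_b$ contains the bare masses and $\phi$ is the real vector of scalar vacuum values. Let $G$ and $w$ be the generators, including gauge couplings, to which the physical $Z'$ and $W^+$ couple.

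For any colorless generator $A$, gauge invariance gives

$$[M,A]\equiv MA_L-A_RM=-\sum_sY_s\,(A\phi)_s.$$

For a mass eigenstate, $A\phi$ points along the corresponding Goldstone boson, and its length is the vector boson mass. Hence

$$\|[M,G]\|=\mu'\equiv y'M_{Z'},\qquad \|[M,w]\|^2+\|[M,w^\dagger]\|^2=\tfrac12g^2\mu^2,\quad \mu\equiv y_Wv.\tag{3}$$

Here $v=2M_W/g$, and $y'$ is the norm of the Yukawa matrix of the $Z'$ Goldstone boson. Similarly, $y_W$ is the root-mean-square norm for the two real $W$ Goldstone bosons. In the SM, $y_W=m_t/v$.

The gauge algebra closes, so

$$[G,w]=g_{WWZ'}\,w+\sum_kf_kw_k,\tag{4}$$

where the $w_k$ belong to any further charged bosons $W'_k$. Let $\mathsf u$ be the matrix whose columns are the $n$ left-handed up-type states, and let $\mathsf d$ have columns $d,s,b$. Define the $n\times3$ CKM block by $\mathsf u^\dagger w\,\mathsf d=gV/\sqrt2$, and let $P$ project on the new left-handed quark mass eigenstates.

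The flavor assumption says that $G\mathsf u=g_u\mathsf u+PG\mathsf u$, and likewise for $\mathsf d$. Taking Eq. (4) between $\mathsf u$ and $\mathsf d$ therefore gives the sum rule [9,10]

$$\frac{g}{\sqrt2}\,\Delta\,V=(Pw^\dagger\mathsf u)^\dagger(PG\mathsf d)-(PG\mathsf u)^\dagger(Pw\,\mathsf d)+\sum_kf_k\,\mathsf u^\dagger w_k\mathsf d.\tag{5}$$

We first bound the two quark terms. If $m$ is the lightest new quark mass, then $M^\dagger M\geq m^2P$. A massless state obeys $MA\psi=[M,A]\psi$, so

$$\|PA\psi\|\leq\|[M,A]\psi\|/m.\tag{6}$$

By the Cauchy–Schwarz inequality and Eq. (3), the trace norm of the quark terms is at most

$$\frac1{m^2}\Big(\|[M,G]\mathsf u\|^2+\|[M,G]\mathsf d\|^2\Big)^{1/2}\Big(\|[M,w^\dagger]\mathsf u\|^2+\|[M,w]\mathsf d\|^2\Big)^{1/2}\leq\frac g{\sqrt2}\,\frac{\mu\mu'}{m^2}.\tag{7}$$

For the $W'$ terms, note that generators act on real scalars as antisymmetric matrices. It follows that

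$$2\phi^TABC\phi=\phi^T\big([A,B]C+B[A,C]+[B,C]A\big)\phi.$$

Each term on the right is an element of the vector boson mass matrix. Choose $(A,B,C)=(G,w_k^\dagger,w)$ and use the antisymmetry of the structure constants. This gives the standard relation [9,10]

$$f_k\,(M_k^2-M_W^2-M_{Z'}^2)=2M_WM_{Z'}\kappa_k,\qquad \kappa_k\equiv\frac{(G\phi)^\dagger w_k^\dagger(w\phi)}{M_WM_{Z'}}.\tag{8}$$

The quantity $\kappa_k$ is the gauge coupling of $W'_k$ to the two Goldstone bosons.

Put $\kappa^2=\sum_k|\kappa_k|^2$ and $\omega^2=\sum_k\|\mathsf u^\dagger w_k\mathsf d\|^2$. Suppose that the lightest $W'$, if there is one, has $M_{W'}^2>M_W^2+M_{Z'}^2$. A matrix of rank at most $n$ obeys $\|A\|_1\leq\sqrt n\,\|A\|$, so the trace norm of Eq. (5) yields our first bound:

$$\boxed{\;N|\Delta|\leq vM_{Z'}\left[\frac{y_Wy'}{m^2}+\frac{\sqrt{2n}\,\kappa\,\omega}{M_{W'}^2-M_W^2-M_{Z'}^2}\right].\;}\tag{9}$$

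Here $N=\|V\|_1$, which equals $n$ when the CKM matrix is unitary. We have made no expansion in mixing angles or in $v/m$.

From now on we take the electroweak group to be $SU(2)_L\times U(1)_Y\times U(1)'$. There is then no $W'$, and $w=gT^+/\sqrt2$.

Suppose first that all quarks are isosinglets or isodoublets, with any hypercharges. Then $T^\pm$ cannot increase the length of a state. Define

$$1-\delta=\sum_j|V_{uj}|^2,\qquad d'=\frac{1}{\sqrt{1-\delta}}\sum_jV_{uj}^*\,d_j.$$

Since $\langle u|T^+|d'\rangle=\sqrt{1-\delta}$, both $PT^-u$ and $PT^+d'$ have length at most $\sqrt\delta$. The $(u,d')$ element of Eq. (5) then gives

$$\sqrt{1-\delta}\,|\Delta|\leq\sqrt\delta\,\big(\|PGu\|+\|PGd'\|\big).$$

By Eq. (6) the bracket is at most $\sqrt2\,\mu'/m$. This is our second bound:

$$\boxed{\;|\Delta|\leq\sqrt{\frac{2\delta}{1-\delta}}\;\frac{y'M_{Z'}}{m}.\;}\tag{10}$$

Let us now return to arbitrary quark representations and consider the simplest way of avoiding $Z$–$Z'$ mixing. We assume that $G$ commutes with weak isospin, so that $g_{WWZ'}=0$. We also assume that every scalar with a vacuum value is either an isosinglet or a doublet with $G=0$. In this class Eq. (9) can be improved by a full power of the heavy mass.

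Split $M=M_0+M_1$, where $M_0$ is isospin invariant and $M_1$ comes from the doublets. The neutrality of the doublets gives $[M_1,G]=0$, so

$$D\equiv[M,G]=[M_0,G],\qquad\|D\|=\mu'.$$

The matrix $M_1$ carries isospin $1/2$, on which $T^+T^-+T^-T^+=1$. Equation (3) therefore gives $\|M_1\|=\mu$.

We take the new quarks to be vector-like, so that the kernel $K$ of $M_0$ consists of three left-handed doublets. Let $\bar m$ be the smaller of $m$ and the least nonzero singular value of $M_0$. We assume $\mu<\bar m$ and temporarily set $\bar m=1$.

Decompose the left-handed states as $K\oplus E\oplus I$. Here $E$ contains the remaining half-integer isospins and $I$ contains the integer ones. Let $R$ be the pseudo-inverse of $M_0$, so that $RM_0=1-P_K$ and $R$ does not increase lengths. Put $B=RM_1$. The operators $G$ and $RD$ do not connect $I$ with $K\oplus E$, whereas $B$ maps $K\oplus E$ into $I$ and $I$ into $E$.

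A massless state obeys $(1+B)\psi=P_K\psi$. Since $\|B\|<1$, it is determined by its projection on $K$. Choose $n$ combinations of the columns of $\mathsf u$ whose projections $q_u$ are orthonormal. The projections of $d,s,b$ span the lower components of $K$, so we can also choose $n$ combinations of these with projections $q_d=T^-q_u$.

Assemble these $2n$ states as the columns of a matrix $\Psi$, and split it along $K$, $I$ and $E$:

$$\Psi=q+\epsilon+\eta,\qquad q^\dagger q=1,\qquad\epsilon=-B(q+\eta),\qquad\eta=-B\epsilon.\tag{11}$$

Let $\alpha$, $\beta$ and $\gamma$ be the norms of $M_1$ restricted to the span of $q$, to its orthogonal complement in $K\oplus E$, and to $I$. Let $\mu_1=\|DP_I\|$, $\mu_2=\|Dq\|$ and $e=\|\epsilon\|$. These definitions and Eq. (11) imply

$$\alpha^2+\beta^2+\gamma^2=\mu^2,\qquad\mu_1^2+\mu_2^2\leq\mu'^2,\qquad\|\eta\|\leq\gamma e,\qquad e\leq\frac\alpha{1-\beta\gamma}.\tag{12}$$

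Next define $\hat g=\mathrm{diag}(g_u1_n,\,g_d1_n)$ and $z=G\Psi-\Psi\hat g$. By the flavor assumption, the columns of $z$ contain only new quarks. Thus

$$\Psi^\dagger z=0,\qquad Mz=D\Psi,\qquad\|z\|\leq\|D\Psi\|\leq\mu_2+\mu'e\sqrt{1+\gamma^2}.\tag{13}$$

Also define $x=P_EGq$. Since $M_0Gq=Dq$, we have $x=RDq$ and $\|x\|\leq\mu_2$.

We can compute $q^\dagger z$ in two ways. From the definition of $z$ it equals $q^\dagger Gq+x^\dagger\eta-\hat g$. From $\Psi^\dagger z=0$ it equals $-(\epsilon+\eta)^\dagger z$. Equating these, taking the Hermitian part (denoted Re) and using $\eta=-B\epsilon$, we obtain

$$\hat g-q^\dagger Gq=\mathrm{Re}\,(\epsilon^\dagger C),\qquad C\equiv z_I-P_IB^\dagger(x+z),\tag{14}$$

where $z_I=P_Iz$.

The up and down blocks of $q^\dagger Gq$ are equal, because $G$ commutes with isospin. States of different electric charge are orthogonal, so subtracting the two blocks of Eq. (14) gives

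$$\Delta\,1_n=\mathrm{Re}\,\big[(\epsilon_u+\epsilon_d)^\dagger(C_u-C_d)\big].$$

Every eigenvalue of the matrix in brackets thus has real part $\Delta$, and its determinant has modulus at least $|\Delta|^n$. On the other hand, by the Cauchy–Binet formula, this modulus is at most the product of the singular values of the two factors. Applying the arithmetic–geometric mean inequality to each factor gives

$$n^{3/2}|\Delta|\leq e\,\|C_u-C_d\|_1\leq e\,\|C\|_1.\tag{15}$$

It remains to estimate $C$. Acting with $P_IR$ on $Mz=D\Psi$ gives $z_I=RD\epsilon-B(z-z_I)$. We split $z-z_I$ into $q\,q^\dagger z$ and a part orthogonal to $q$, and use $q^\dagger z=-\epsilon^\dagger z_I-\eta^\dagger z$. This gives

$$\|z_I\|_1\leq\mu_1e+\beta\|z\|+\alpha e\,\big(\|z_I\|_1+\gamma\|z\|\big).$$

Equation (14) gives $\|C\|_1\leq\|z_I\|_1+\gamma\|z\|+\gamma\mu_2$. Since $\alpha e<1$ by Eq. (12), the two inequalities combine to

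$$\|C\|_1\leq\frac{\mu_1e+(\beta+\gamma)\|z\|+\gamma\mu_2}{1-\alpha e}.\tag{16}$$

Equation (12) also gives $e/(1-\alpha e)\leq\alpha/(1-\mu^2)$. Inserting Eqs. (12), (13) and (16) into Eq. (15), we find

$$(1-\mu^2)\,n^{3/2}|\Delta|\leq\alpha\big[\alpha\mu_1+(\beta+2\gamma)\mu_2\big]+\mu'\alpha^2\,\frac{\beta\gamma+(\beta+\gamma)\sqrt{1+\gamma^2}}{1-\beta\gamma}.\tag{17}$$

By Cauchy–Schwarz, the first term is at most $\mu'\alpha\sqrt{\alpha^2+5(\mu^2-\alpha^2)}$. The maximum of this expression over $\alpha$ is $\tfrac54\mu'\mu^2$.

For the second term, write $\beta^2+\gamma^2=t^2\mu^2$ with $0\leq t\leq1$. The numerator of the fraction is at most $\tfrac52t\mu$, and the denominator is at least $1-t^2/2$. The term is therefore at most

$$\tfrac52\,\mu'\mu^3\,\frac{t(1-t^2)}{1-t^2/2}\leq\tfrac54\,\mu'\mu^3.$$

The last step holds because the minimum of $2t^3-\tfrac12t^2-2t+1$ on $[0,1]$ is $1/27$, attained at $t=2/3$.

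Adding the two terms and restoring units gives our third bound, valid for all $y_Wv<\bar m$:

$$\boxed{\;|\Delta|\leq\frac5{4\,n^{3/2}}\;\frac{y'y_W^2\,v^2M_{Z'}}{\bar m^2\,(\bar m-y_Wv)}.\;}\tag{18}$$

The coefficient can be lowered when $\mu\ll\bar m$. We again set $\bar m=1$. For a unit vector $k$ in $K$ we have $\|Pk\|\leq\|M_1k\|\leq\mu$, so $P_Kz=O(\mu\mu')$. Acting with $P_ER$ on $Mz=D\Psi$ gives $P_Ez=x+O(\mu\mu')$. Hence, in trace norm,

$$C=RD\epsilon-Fx+O(\mu^2\mu'),\qquad F=(B+2P_IB^\dagger)P_E,\qquad\|F\|\leq\beta+2\gamma.$$

The columns of $x$ are isodoublets, with $x_d=T^-x_u$ and $\|x_u\|\leq\mu_2/\sqrt2$. Let $\Pi$ project on the upper components of the hypercharge-$1/6$ doublets. Then $F(x_u-x_d)=(F\Pi-FT^-\Pi)\,x_u$. The two operators in the bracket have orthogonal ranges, so the bracket has norm at most $\|F\|$.

The first inequality of Eq. (15) now reproduces the leading term of Eq. (17) with $\mu_2$ replaced by $\mu_2/\sqrt2$. Maximizing $\alpha\sqrt{\alpha^2+\tfrac52(\mu^2-\alpha^2)}$, we obtain

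$$n^{3/2}|\Delta|\leq\left[\frac5{\sqrt{24}}+O\!\left(\frac\mu{\bar m}\right)\right]\frac{\mu'\mu^2}{\bar m^3},\qquad\frac5{\sqrt{24}}\simeq1.021.\tag{19}$$

A ceiling on $\bar m$ is also a ceiling on the physical mass, because

$$m^2\leq\bar m^2+\mu^2.\tag{20}$$

To see this when $\bar m<m$, take a lightest massive state of $M_0$ with definite isospin. If its isospin is half-integer, then $M_0\psi$ and $M_1\psi$ are orthogonal for every $\psi$ in the seven-dimensional space spanned by this state and $K$. On that space, $\|M\psi\|^2\leq(\bar m^2+\mu^2)\|\psi\|^2$. By the min–max principle, at least seven quarks have squared mass at most $\bar m^2+\mu^2$, and one of them is new. If the isospin is an integer, the same argument applies to $M^\dagger$ and the six right-handed singlets.

We next check how close these bounds come to being attained. Let all SM fermions have $G=0$, and add $n$ vector-like isosinglets $U$ with electric charge $2/3$ and $G=p$. This theory is free of anomalies and leptophobic at tree level. We omit the top Yukawa coupling, which only adds $m_t^2$ to $\mu^2$. There are two simple ways to mix $U$ with the quark doublet $(u^0,d^0)$.

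(*i*) Add two Higgs doublets with $G=\pm p$ and equal vacuum values, so that $Z$–$Z'$ mixing cancels. Take the mass term $\bar U_R(\lambda u^0_L+m_0U_L)$ for each of the $n$ generations, with $\lambda$ coming from one of the new doublets. With $\tan\theta=\lambda/m_0$, we have

$$\Delta=p\sin^2\theta,\quad N=n\cos\theta,\quad m^2=m_0^2+\lambda^2,\quad\mu=\sqrt n\,\lambda,\quad\mu'=\sqrt n\,|p|\lambda.$$

Thus $N|\Delta|=\cos\theta\;\mu\mu'/m^2$, and the coefficient of the quark term in Eq. (9) cannot be reduced. For $n=1$ and small $\theta$, the same model comes within a factor of $\sqrt2$ of Eq. (10).

(*ii*) Keep only the SM doublet and add a scalar singlet of charge $p$. Take the mass term $\bar u^0_R(\lambda u^0_L+m_0U_L)$, with $\lambda$ from the SM Higgs and $m_0$ from the singlet. Again $\Delta=p\sin^2\theta$ and $\mu=\sqrt n\,\lambda$, but now $\bar m=m_0$ and $\mu'=\sqrt n\,|p|m_0$. Hence

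$$n^{3/2}|\Delta|=\cos^2\theta\;\frac{\mu'\mu^2}{\bar m^3}.$$

The best possible coefficient in Eq. (19) therefore lies between 1 and 1.021.

One might hope to extend Eq. (10) to all representations. This is impossible, since singlets and triplets shift the $W$ coupling in opposite directions [12]. To model (*ii*), add a charge $-1/3$ singlet $\Lambda$ and triplets $\Sigma$ and $\Omega$ with hypercharges $2/3$ and $-1/3$. Take all of them to be vector-like, with $G=0$ and mass $m_0$. Choose their Yukawa couplings so that the massless states are

$$u\propto u^0+r\,(U+\Sigma_0+\sqrt2\,\Omega_+),\qquad d\propto d^0+r\,(\Lambda+\Omega_0+\sqrt2\,\Sigma_-),\tag{21}$$

where the subscripts denote $T_3$. The factors of $\sqrt2$ are fixed by isospin.

Both states have squared norm $1+4r^2$. After normalizing, we find

$$\langle T_3\rangle_u=-\langle T_3\rangle_d=\frac{\tfrac12+2r^2}{1+4r^2}=\frac12,\qquad\langle u|T^+|d\rangle=\frac{1+2r^2+2r^2}{1+4r^2}=1,\qquad\Delta=\frac{pr^2}{1+4r^2}.$$

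The tree-level $W$ and $Z$ couplings are exactly those of the SM, although $\Delta\neq0$. Moreover, the singlets and the triplets each form a doublet of $SU(2)_R$, so the new mass terms preserve custodial symmetry. The custodial violation anticipated in Ref. [6] is thus avoidable in the quark masses. Equations (9) and (18) still apply to this model.

To obtain numbers we need a criterion for weak coupling. Exchange of a real scalar in the $s$ channel of color-singlet $q\bar q$ scattering gives a $J=0$ amplitude of magnitude $3\|Y\|^2/8\pi$ at high energy. We require this to be at most $1/2$, in the manner of Ref. [13], which gives

$$y_W^2,\ y'^2\leq4\pi/3.\tag{22}$$

This is a convention, and the bounds above can be rescaled for any other choice. With it, Eq. (9) without a $W'$ becomes

$$m^2\leq\frac{4\pi}{3N}\,\frac{vM_{Z'}}{|\Delta|}.\tag{23}$$

This lies below Eq. (1) by a factor of about $18N$. Including color and flavor multiplicities in Eq. (1) would recover only a factor of $\sqrt{3n}$.

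For Eq. (10) we use the measured first-row sum $0.9984\pm0.0007$ [14], which gives $\delta\leq0.003$ at two standard deviations. This assumes that the left-handed deficit is not masked by right-handed currents or by a shift in $G_F$.

The table shows the resulting upper limits on $|u_L-d_L|$ for $M_{Z'}=150$ GeV and $N=n=2$. The mass in the first column stands for $\sqrt{\hat s}$ in Eq. (1) and for $\bar m$ in Eq. (18).

| Mass (TeV) | Ref. [8], Eq. (1) | Any quarks and scalars, Eq. (9) | Singlet and doublet quarks, Eq. (10) | Neutral Higgs doublets, Eq. (18) |
|---|---|---|---|---|
| 0.5 | 31 | 0.84 | 0.13 | – |
| 1.0 | 7.7 | 0.21 | 0.065 | 0.19 |
| 1.5 | 3.4 | 0.093 | 0.043 | 0.042 |
| 2.0 | 1.9 | 0.053 | 0.033 | 0.016 |
| 3.0 | 0.86 | 0.024 | 0.022 | 0.0042 |

We can now revisit the allowed region of Ref. [5]. Put $c=(u_L+d_L)/2$ and $\tau=u_L-d_L$. The $W+Z'$ cross sections given there, for the Tevatron and LHC energies used in that paper, become

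$$\sigma_{\rm Tev}=(6.521\,c^2+4.034\,\tau^2)\ \text{pb},\qquad\sigma_{\rm LHC}=4.556\,\sigma_{\rm Tev}+6.83\,\tau^2\ \text{pb}.\tag{24}$$

The UA2 dijet limit used there is weakest for $u_R=d_R=0$, where it reads

$$911\,c^2+635\,c\,\tau+227.75\,\tau^2\leq300.\tag{25}$$

We take the numerical coefficients from Ref. [5] without recomputing them. The rates below therefore include light-quark exchange only, as they do in that paper.

Several conclusions follow.

(*i*) The four isospin-violating benchmark points of Ref. [5] have $|\tau|$ between 0.6 and 1. They require a new quark lighter than about 590 and 460 GeV, respectively, at the two ends of this range. If only singlets and doublets are present, it must be lighter than 110 GeV.

(*ii*) For $m\geq1$ TeV we have $|\tau|\leq0.21$. The energy-growing term of Ref. [5], which is $4.945\,\tau^2$ pb at the Tevatron, then contributes at most 0.22 pb.

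(*iii*) In the same case, Eq. (25) gives $|c|\leq0.643$ and hence $\sigma_{\rm Tev}<2.9$ pb. The allowed arcs at 3, 3.5 and 4 pb disappear entirely. Equation (25) alone would permit more than 12 pb.

(*iv*) For $\sigma_{\rm Tev}\geq1.5$ pb, the ratio $\sigma_{\rm LHC}/\sigma_{\rm Tev}$ narrows from 4.56–6.25 to 4.56–4.76. With neutral Higgs doublets and $\bar m\geq1.5$ TeV, its remaining coupling dependence is about 0.2%.

Lastly, the bounds remain useful at the smaller couplings that CMS still allows. Suppose that a 150 GeV $Z'$ were found with $|\Delta|=0.01$. Equation (1) would guarantee new physics only below 17 TeV. Equation (23) requires a new quark below 2.8 TeV. With neutral Higgs doublets, Eqs. (18) and (20) lower this to 1.8 TeV.

## 3 Summary and Conclusions

We have bounded the coupling difference responsible for enhanced $W+Z'$ production in renormalizable theories. Equation (9) holds for any gauge group and matter content, and the coefficient of its quark term is optimal. When the Higgs doublets are neutral under the $Z'$, Eq. (18) improves the decoupling from the inverse square to the inverse cube of the heavy mass. The asymptotic coefficient in that case is determined to within 2.1%. CKM unitarity gives the further bound (10) for singlet and doublet quarks, while an explicit model with triplets leaves the tree-level $W$ and $Z$ couplings unchanged.

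The inequalities are tree-level statements, with the five lighter quark masses neglected and no flavor-changing $Z'$ couplings among the SM quarks. The numerical limits also assume perturbative Yukawa couplings and the absence of a $W'$. Under these conditions, and with no new quark below 1 TeV, the allowed region of Ref. [5] reduces to a narrow strip around $u_L=d_L$. Conversely, a measurement of $u_L\neq d_L$ in associated production would set an upper limit on the mass of a new quark, or else point to a $W'$.
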